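\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Main Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spl}{\mathfrak{sp}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sl}{\mathcal{S}_f}
\newcommand{\vac}{|0\rangle}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sff}{\mathsf{f}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
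\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{Rigid nilpotent orbits and lisse affine $\W$-algebras\\ of orthogonal and symplectic type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all levels at which the simple affine $\W$-algebra attached to a rigid nilpotent orbit of an orthogonal or symplectic Lie algebra is lisse. In these types, this extends the classification of Arakawa and Moreau from the minimal orbit to all rigid orbits. We also obtain, with arbitrarily large denominators of the level, infinite families of lisse simple $\W$-algebras for which the Drinfeld--Sokolov reduction of the simple affine vertex algebra vanishes.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A vertex algebra is called \emph{lisse}, or $C_2$-cofinite, if its associated variety is a point \cite{Zhu,Ara12}. This finiteness condition is responsible for the modular invariance of characters \cite{Zhu,Miy}, and in the 4d/2d correspondence it is expected to single out the theories without a Higgs branch \cite{XY}. Many of the known examples are simple affine $\W$-algebras $\W_k(\g,f)$, where $\g$ is a simple Lie algebra, $f\in\g$ is nilpotent and $k\in\C$. It is an open problem, going back to Kac and Wakimoto \cite{KW08}, to decide for which pairs $(k,f)$ the vertex algebra $\W_k(\g,f)$ is lisse.

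The usual approach passes through the simple affine vertex algebra $L_k(\g)$. If the associated variety of $L_k(\g)$ is the closure of the orbit of $f$, then the Drinfeld--Sokolov reduction $H^0_{DS,f}(L_k(\g))$ is non-zero and lisse \cite{Ara15}. Each admissible level gives one example in this way. Non-admissible examples were found in \cite{Kaw,AM18,AM17}, and many more are predicted in \cite{XY,SYZ}; for recent progress see \cite{ADS,AV}. This approach says nothing when the reduction of $L_k(\g)$ vanishes, although $\W_k(\g,f)$ can still be lisse. Indeed, Arakawa and Moreau \cite{AM18,AM17} classified the lisse levels for the minimal orbit outside type $A$, and in types $D$ and $E$ these include all non-negative integers. In type $D$ the resulting vertex algebras have recently been shown to be non-rational \cite{ACKLS}, as was conjectured for $D_4$ in \cite{ACK}. Their classification rests on explicit singular vectors of the universal affine vertex algebra. We know of no other orbit for which lisse algebras with vanishing reduction have been constructed.

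In this paper we solve the problem for all rigid orbits of orthogonal and symplectic Lie algebras, and we give an exact criterion for a much larger class of pairs $(k,f)$. We work inside the $\W$-algebra and need no information about $L_k(\g)$.
\smallskip

Let $\g=\so_N$ with $N\geq5$ or $\g=\spl_N$, and put $\varepsilon=1$ or $\varepsilon=-1$, respectively. It is convenient to replace $k$ by
\begin{align}\label{eq:ell}
\ell=k+N-2\quad\text{for }\so_N,\qquad\qquad \ell=2k+N+2\quad\text{for }\spl_N.
\end{align}
Let $\lambda$ be the Jordan type of $f$, let $m_j$ be the multiplicity of the part $j$, and let $c_j=\dim\ker f^j$. We call a part $j$ \emph{orthogonal} if $\varepsilon(-1)^{j-1}=1$ and \emph{symplectic} otherwise. We set $\delta_j=1$ for odd $j$ and $\delta_j=0$ for even $j$. We say that $\lambda$ has \emph{step} $q\in\N$ if there is $d\in\N$ such that
\begin{enumerate}
\item[1)] the parts of multiplicity greater than one are exactly $q,2q,\dots,dq$, and the orthogonal ones among them have multiplicity at least four;
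\item[2)] each interval $(i-1)q<j<iq$ with $1\leq i\leq d$ contains at most one part;
\item[3)] no part exceeds $dq+1$.
\end{enumerate}

\begin{maintheorem}[Theorem \ref{thm:step}]\label{A}
Let $\lambda$ have step $q$ and let $\ell=p/q$ with $p\in\Z$ coprime to $q$. Then $\W_k(\g,f)$ is lisse if and only if $p\geq c_q-2\varepsilon\delta_q$ and $c_{iq}\equiv ip \pmod 2$ for every symplectic part $iq$.
\end{maintheorem}

For $d=1$ the levels are admissible, and we recover cases of \cite{Ara15}. For $d\geq2$ and large $p$, the reduction of $L_k(\g)$ is zero, see Section \ref{sec:families}. For instance, the $\W$-algebra of $\so_{24}$ of Jordan type $(6^2,3^4)$ is lisse at level $-22+p/3$ for every $p\geq16$ prime to $3$.

For rigid orbits we make no assumption on the level.

\begin{maintheorem}[Theorem \ref{thm:rigid}]\label{B}
Let $f\neq0$ be rigid, with largest part $\lambda_1$. Then $\W_k(\g,f)$ is lisse exactly in the following cases:
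\begin{enumerate}
\item[i)] $\g=\spl_N$, $m_j$ is even for all even $j<\lambda_1$, and $k\in-\frac12\rk f+\N_0$;
\item[ii)] $\g=\so_N$, $m_j$ is even for all odd $j<\lambda_1$, and $k\in-\rk f+\N_0$;
\item[iii)] $\g=\so_N$, $m_j\in\{1,3\}$ for all odd $j\leq\lambda_1$, and $k\in2-\frac12m_1-\rk f+\N_0$.
\end{enumerate}
\end{maintheorem}

Here $\rk f$ is the rank of the matrix $f$. The case of the minimal orbit is due to Arakawa and Moreau \cite{AM18,AM17}, who also treated the partition $(2^{r-2},1^4)$ at level $2-r$.

Both results start from the affine vertex subalgebra attached to the reductive centralizer $\g^\natural$ of $f$. For the minimal orbit, the relation between its integrability and the lisse condition already appears in \cite{AM18}. The following statement holds for every orbit.

\begin{maintheorem}[Theorem \ref{thm:integrable} and Lemma \ref{lem:charges}]\label{C}
Let $f$ be any nilpotent element of $\so_N$ or $\spl_N$, and let $\fa$ be a simple ideal of $\g^\natural$ which does not come from an orthogonal part of multiplicity three. Then the affine subalgebra of $\W_k(\g,f)$ generated by $\fa$ is integrable if and only if its level is a non-negative integer.
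\end{maintheorem}

Integrability confines the associated variety to a small Poisson subvariety of the Slodowy slice. For a rigid orbit this subvariety is a point. In Main Theorem \ref{A} it may have positive dimension, and we exclude its non-nilpotent points by a computation in the free field realization given by the Miura map. The method also applies to some rigid orbits of exceptional type, see Table \ref{tab:exceptional}. The classification for arbitrary $f$ remains open, and we do not address rationality.

Throughout, the ground field is $\C$, and $\N$ and $\N_0$ stand for the positive and the non-negative integers.

\section{Nilpotent orbits and Slodowy slices}

This section describes the Poisson subvariety of a Slodowy slice on which the reductive centralizer vanishes.

\subsection{Slodowy slices}

Let $\g$ be a simple Lie algebra. We write $\kappa_E$ for the trace form of a module $E$, and $\kappa_0=\kappa_\g/2h^\vee$ for the normalized form, by which we identify $\g$ with $\g^*$. Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple and $\g^\natural$ its centralizer. Let $\g=\bigoplus_{r\in\frac12\Z}\g_r$ be the grading by $\frac12\ad h$, and let $G_+$ be the unipotent group with Lie algebra $\g_{>0}$. The \emph{Slodowy slice} $\Sl=f+\g^e$ has the following properties, see \cite{GG,Pre02,Pre07}.
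\begin{enumerate}
\item[(S1)] The action map $G_+\times\Sl\to f+\g_{\geq-1/2}$ is an isomorphism. Thus $\C[\Sl]$ is the algebra of $G_+$-invariant functions on $f+\g_{\geq-1/2}$.
\item[(S2)] We have $\g=[\g,y]+\g^e$ for all $y\in\Sl$. The slice is a Poisson variety, and the symplectic leaf through $y$ has tangent space $[\g,y]\cap\g^e$.
\item[(S3)] The algebra $\C[\Sl]=S(\g^f)$ is graded by giving $\g^f_{-r}$ the weight $1+r$, and the Poisson bracket has weight $-1$. If $\mathfrak m$ is the maximal ideal of $f$, then $\{a,b\}\equiv[a,b]$ modulo $\mathfrak m^2$ for $a,b\in\g^f$. For $a\in\g^\natural$, the derivation $\{a,\cdot\}$ is the adjoint action.
\end{enumerate}
Let $\mathfrak p\subset\C[\Sl]$ be the Poisson ideal generated by $\g^\natural$, and let $Y_f\subset\Sl$ be its zero locus. Let $\mathfrak i$ be the ideal of the Lie algebra $\g^f$ generated by $\g^\natural$.

\begin{lemma}\label{lem:nakayama}
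The algebra $\C[\Sl]/\mathfrak p$ is generated by any graded subspace of $\g^f$ which spans $\g^f/\mathfrak i$.
\end{lemma}

\begin{proof}
By (S3), the image of $\mathfrak p$ in $\mathfrak m/\mathfrak m^2=\g^f$ is an ideal containing $\g^\natural$, and so it contains $\mathfrak i$. As $\mathfrak p$ is graded, the claim follows from the graded Nakayama lemma.
\end{proof}

\subsection{Orthogonal and symplectic Lie algebras}\label{sec:classical}

For a space $V$ with a non-degenerate symmetric or skew-symmetric form, let $G(V)$ be its full isometry group, $\g(V)$ the Lie algebra of $G(V)$, and $A^*$ the adjoint of an operator $A$. Let $\g=\g(V)$ be $\so_N$ or $\spl_N$. There is an orthogonal decomposition
\begin{align*}
V=\bigoplus_j U_j\otimes M_j,\qquad \dim M_j=m_j,
\end{align*}
where $U_j$ is the simple $\mathfrak{sl}_2$-module of dimension $j$. The form on $M_j$ is symmetric for orthogonal $j$ and skew-symmetric for symplectic $j$. The centralizer of the triple in $G(V)$ is $G^\natural=\prod_jG(M_j)$, and $\g^\natural=\bigoplus_j\fa_j$ with $\fa_j=\g(M_j)$. We denote by $e_j,f_j$ the operators $e,f$ on $U_j$, and by $V_r$ the eigenspace of $\frac12h$ with eigenvalue $r$.

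We have $\g=\bigoplus_{i\leq j}\g_{ij}$, where $\g_{jj}=\g(U_j\otimes M_j)$ and
\begin{align*}
\g_{ij}=\{A-A^*;\ A\in\Hom(U_i,U_j)\otimes\Hom(M_i,M_j)\}\qquad(i<j).
\end{align*}
If $\mathfrak b_j$ is the space of self-adjoint endomorphisms of $M_j$, then
\begin{align}\label{eq:centralizer}
\g^f_{ij}\simeq\Hom_{\C[f]}(U_i,U_j)\otimes\Hom(M_i,M_j),\qquad
\g^f_{jj}=\bigoplus_{\substack{0\leq r<j\\ r\text{ even}}}f_j^r\otimes\fa_j\ \oplus\bigoplus_{\substack{0\leq r<j\\ r\text{ odd}}}f_j^r\otimes\mathfrak b_j.
\end{align}
The space $\Hom_{\C[f]}(U_i,U_j)$ has dimension $i$. The summand of $\g^f_{jj}$ with index $r$ has weight $1+r$. From $c_j=\sum_i\min(i,j)m_i$ we see that $c_j/j$ is non-increasing and that
\begin{align}\label{eq:concave}
2c_j-c_{j-1}-c_{j+1}=m_j.
\end{align}

The next proposition is a variant of the computations of $\g^f/[\g^f,\g^f]$ in \cite{Yak,PT}.

\begin{proposition}\label{prop:Y}
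Suppose that no orthogonal part has multiplicity two, and that between any two parts of multiplicity one there is a part of higher multiplicity. Then every $y\in Y_f$ has the form
\begin{align*}
y=\bigoplus_j y_j\otimes1,\qquad y_j\in f_j+\g(U_j)^{e_j},
\end{align*}
and the characteristic polynomials $\chi_j$ of $y_j$ satisfy $\chi_i\mid\chi_j$ for all parts $i<j$.
\end{proposition}

\begin{proof}
The ideal $\mathfrak i$ contains $\g^\natural$ and $[\g^\natural,\g^f]$. By \eqref{eq:centralizer} and the first assumption, it therefore contains $\g^f_{ij}$ for $i<j$ unless $m_i=m_j=1$. It also contains a complement in $\g^f_{jj}$ to the span of the elements $f_j^r\otimes1$ with $r$ odd. If $m_i=m_j=1$, let us choose a part $a$ with $i<a<j$ and $m_a>1$. Every $\C[f]$-linear map $U_i\to U_j$ factors through $U_a$, so that $\g^f_{ij}=[\g^f_{aj},\g^f_{ia}]\subset\mathfrak i$. By Lemma \ref{lem:nakayama}, the algebra $\C[\Sl]/\mathfrak p$ is generated by $G^\natural$-invariant elements. Since $\mathfrak p$ is $G^\natural$-stable, the group $G^\natural$ fixes $Y_f$ pointwise. This gives the form of $y$.

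The symplectic leaf through $y$ lies in $Y_f$, so its tangent space is fixed by $G^\natural$. For $i<j$, the space $\g_{ij}$ is stable under $\ad y$ and has no non-zero $G^\natural$-invariants. Hence (S2) gives $\g_{ij}=[\g_{ij},y]\oplus\g^e_{ij}$, and thus $\dim\g^y_{ij}=\dim\g^e_{ij}=i\,m_im_j$. On the other hand, the operators $y_i$ and $y_j$ are cyclic, so that $\dim\g^y_{ij}=m_im_j\deg\gcd(\chi_i,\chi_j)$. As $\deg\chi_i=i$, we obtain $\chi_i\mid\chi_j$.
\end{proof}

Let us note that $\chi_j(-x)=(-1)^j\chi_j(x)$. Moreover, $f_j$ is regular in $\g(U_j)$, which is of type $B$ or $C$. By Kostant's theorem \cite{Kos}, the element $y_j$ is determined by $\chi_j$. In particular, $y=f$ if $\chi_j=x^j$ for all parts $j$.

The orbit of $f$ is \emph{rigid} if it is not induced from a proper Levi subalgebra. By \cite[Corollary 7.3.5]{CM}, this happens exactly when all of $1,2,\dots,\lambda_1$ are parts and no orthogonal part has multiplicity two.

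\begin{lemma}\label{lem:rigidY}
If $f$ is rigid, then $Y_f=\{f\}$.
\end{lemma}

\begin{proof}
Parts of multiplicity one are orthogonal, and between two of them there is a symplectic part. So Proposition \ref{prop:Y} applies. We have $\chi_1=x$, and each quotient $\chi_{j+1}/\chi_j$ is an odd monic polynomial of degree one. Hence $\chi_j=x^j$ for all $j$.
\end{proof}

\section{Affine $\W$-algebras and their affine subalgebras}

We recall the structure of affine $\W$-algebras and then prove a criterion for the integrability of their affine subalgebras.

\subsection{Affine $\W$-algebras and the Miura map}

For a vertex algebra $\mathcal V$, let $C_2(\mathcal V)$ be the span of the vectors $a_{(-2)}b$. The quotient $R_{\mathcal V}=\mathcal V/C_2(\mathcal V)$ is a Poisson algebra with product $a_{(-1)}b$ and bracket $a_{(0)}b$. The image of a vector in $R_{\mathcal V}$ is its \emph{symbol}, and the \emph{associated variety} is $X_{\mathcal V}=\operatorname{Specm}R_{\mathcal V}$. If $\mathcal V$ is $\frac12\N_0$-graded with $\mathcal V_0=\C\vac$, we write $\pi(v)$ for the coefficient of $\vac$ in $v$.

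Let $\W=\W^k(\g,f)$ be the universal affine $\W$-algebra. We use the following facts, which hold for all $k\in\C$. For the first two see \cite{KRW,KW04,DSK,Ara15}, and for the third see \cite{KW04,Gen,Nak}.
\begin{enumerate}
\item[(W1)] The vertex algebra $\W$ is $\frac12\N_0$-graded, and $R_\W\simeq\C[\Sl]$ as graded Poisson algebras. There is a $\g^\natural$-equivariant graded linear map $a\mapsto J^a$ from $\g^f$ to $\W$ such that $J^a$ has symbol $a$. The image of a homogeneous basis generates $\W$ freely, i.e.\ the ordered monomials in the modes $J^a_{(-n)}$, $n\in\N$, applied to $\vac$ form a basis of $\W$.
\item[(W2)] The space $\W_1=\g^\natural$ generates an affine vertex algebra with the form
\begin{align*}
\kappa^\natural=k\kappa_0+\tfrac12(\kappa_\g-\kappa_{\g_0}-\kappa_{\g_{1/2}})=(k+h^\vee)\kappa_0-\tfrac12\kappa_{\g^f}.
\end{align*}
\item[(W3)] Let $\tau=(k+h^\vee)\kappa_0-\frac12\kappa_{\g_0}$. Let $\F$ be the $\beta\gamma$-system generated in weight $\frac12$ by the symplectic vector space $\g_{1/2}$. The \emph{Miura map} is a $\g^\natural$-equivariant homomorphism of graded vertex algebras
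\begin{align*}
\mu\colon\W\to\B=V^\tau(\g_0)\otimes\F
\end{align*}
such that $\mu(a)\in a+\F_1$ for $a\in\g^\natural$. The induced map from $R_\W$ to $R_\B=\C[\g_{-1/2}\oplus\g_0]$ is the restriction of $G_+$-invariant functions to $f+\g_{-1/2}+\g_0$.
\end{enumerate}
The second formula in (W2) follows from the first, since $\g^f\simeq\g_0\oplus\g_{1/2}$ as $\g^\natural$-modules. The \emph{level} of a simple ideal of $\g^\natural$ is the ratio of $\kappa^\natural$ to the normalized form of that ideal.

The simple graded quotient is $\W_k(\g,f)=\W/\I$, where
\begin{align}\label{eq:ideal}
\I=\{v\in\W;\ \pi(uv)=0\text{ for every product $u$ of modes}\}.
\end{align}
This space is stable under the translation operator $T$, because $\pi T=0$ and $[T,u]$ is a linear combination of products of modes. The associated variety of $\W_k(\g,f)$ is a closed conical subvariety of $\Sl$, and $\W_k(\g,f)$ is lisse if and only if this variety is $\{f\}$.

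\subsection{Integrability}

Let $\fa$ be a simple ideal of $\g^\natural$ of level $k^\natural$, and let $(e_\theta,h_\theta,f_\theta)$ be the $\mathfrak{sl}_2$-triple of its highest root. The eigenvalues of $\frac12h_\theta$ will be called \emph{charges}. We put
\begin{align*}
\se=(e_\theta)_{(-1)}\qquad\text{and}\qquad\sff=(f_\theta)_{(1)}.
\end{align*}
These operators generate a copy of $\mathfrak{sl}_2$ with $[\se,\sff]=(h_\theta)_{(0)}-k^\natural$. Since $\sff\vac=0$ and $\pi\se=0$, we have
\begin{align}\label{eq:sl2}
\sff\,\se^n\vac=n(k^\natural-n+1)\,\se^{n-1}\vac\qquad\text{and}\qquad
\pi\,\sff^n\se=n(k^\natural-n+1)\,\pi\,\sff^{n-1}.
\end{align}
We say that $\fa$ is \emph{integrable} if $k^\natural\in\N_0$ and $\se^{k^\natural+1}\vac\in\I$. This means that $\fa$ generates an integrable simple affine vertex algebra in $\W_k(\g,f)$.

We say that $\fa$ is \emph{tame} if the charge of every homogeneous vector of $\g^f$ is at most its weight. By (W1), the same inequality then holds in $\W$. A vector whose charge equals its weight will be called \emph{extremal}. The extremal vectors of $\W$ are spanned by the ordered monomials in the modes $J^a_{(-1)}$ with $a\in\g^f$ extremal. We always order these monomials with $\se$ on the left.

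\begin{lemma}\label{lem:tame}
Let $\fa$ be tame.
\begin{enumerate}
\item[i)] If the symbol of $e_\theta$ is nilpotent in $R_{\W_k(\g,f)}$, then $k^\natural\in\N_0$.
\item[ii)] If $k^\natural\in\N_0$ and every extremal vector of weight $k^\natural+1$ lies in $\se\W+\I$, then $\fa$ is integrable.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Suppose that $\se^n\vac\in\I+C_2(\W)$. Both summands are graded by weight and charge. The weight of $a_{(-2)}b$ exceeds its charge by at least one, so $C_2(\W)$ contains no non-zero extremal vector. Hence $\se^n\vac\in\I$, and \eqref{eq:sl2} gives
\begin{align*}
0=\pi(\sff^n\se^n\vac)=n!\,k^\natural(k^\natural-1)\cdots(k^\natural-n+1).
\end{align*}

ii) Put $n=k^\natural+1$. The functional $\pi\sff^n$ is zero on all components of $\W$ except the one of weight $n$ and charge $n$. It vanishes on $\I$, and by \eqref{eq:sl2} also on $\se\W$. Therefore $\pi\sff^n=0$.

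We now follow the usual proof of integrability for highest weight modules, cf.\ \cite[Chapters 3 and 10]{Kac}. For $w\in\W$ we have
\begin{align*}
[\sff,w_{(r)}]=((f_\theta)_{(0)}w)_{(r+1)}+((f_\theta)_{(1)}w)_{(r)}.
\end{align*}
Each application of $\ad\sff$ lowers the charge of $w$ and does not raise its weight. As the weight spaces are finite-dimensional, $\ad\sff$ acts nilpotently on every product $u$ of modes. From $u\sff^m=\sum_i\binom mi\sff^{m-i}(-\ad\sff)^i(u)$ we get $\pi u\sff^m=0$ for large $m$.

The vector $v=\se^n\vac$ is killed by $\sff$ and has eigenvalue $k^\natural+2>0$ for $[\se,\sff]$. Hence $\sff^m\se^mv$ is a non-zero multiple of $v$ for every $m$. It follows that $\pi(uv)=0$ for all $u$, so $v\in\I$ by \eqref{eq:ideal}.
\end{proof}

\begin{theorem}\label{thm:integrable}
Suppose that all charges on $\g$ are at most one. Then $\fa$ is tame, and it is integrable if and only if $k^\natural\in\N_0$.
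\end{theorem}

\begin{proof}
All weights in $\g^f$ are at least one, and the subspace of weight one is $\g^\natural$. So $\fa$ is tame, and the only extremal vectors of $\g^f$ are the multiples of $e_\theta$. The extremal vectors of $\W$ of weight $n$ are thus the multiples of $\se^n\vac$, and Lemma \ref{lem:tame} applies.
\end{proof}

\begin{lemma}\label{lem:inY}
If $\g^\natural$ is semisimple and all its simple ideals are integrable, then $X_{\W_k(\g,f)}\subset Y_f$.
\end{lemma}

\begin{proof}
The nilradical of $R_{\W_k(\g,f)}$ is stable under all derivations, so it is a Poisson ideal. It contains the highest root vector of each simple ideal, and hence all of $\g^\natural$.
\end{proof}

\subsection{Levels in the orthogonal and symplectic cases}

From now until Section \ref{sec:exceptional}, we are in the setting of Section \ref{sec:classical}. The parameter \eqref{eq:ell} is characterized by $(k+h^\vee)\kappa_0=\frac\ell2\kappa_V$. We put
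\begin{align*}
n_j=j\ell-c_j+2\varepsilon\delta_j.
\end{align*}
The following formulas are known, cf.\ \cite{AEM}.

\begin{lemma}\label{lem:levels}
The simple ideals of $\fa_j$ have level $n_j/2$ if $j$ is symplectic, level $n_j$ if $j$ is orthogonal and $m_j\geq4$, and level $2n_j$ if $j$ is orthogonal and $m_j=3$.
\end{lemma}

\begin{proof}
Let $t=\kappa_{M_j}$ on $\fa_j$, and let $\varepsilon_j=\varepsilon(-1)^{j-1}$. The trace forms of $V$, $\fa_j$ and $\mathfrak b_j$ are $jt$, $(m_j-2\varepsilon_j)t$ and $(m_j+2\varepsilon_j)t$. By \eqref{eq:centralizer} we get $\kappa_{\g^f}=(c_j-2\varepsilon\delta_j)t$, and so $\kappa^\natural=\frac12n_jt$ by (W2). In the three cases the normalized form is $t$, $t/2$ and $t/4$.
\end{proof}

\begin{lemma}\label{lem:charges}
Every simple ideal $\fa$ of $\fa_j$ is tame. Unless $j$ is orthogonal with $m_j=3$, the charges on $V$ lie in $\{0,\pm\frac12\}$, so that Theorem \ref{thm:integrable} applies. If $j$ is orthogonal with $m_j=3$, then the extremal vectors of $\g^f$ are spanned by $e_\theta$ and, for $j\geq2$, by the element $g=f_j\otimes e_\theta^2$ of weight two.
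\end{lemma}

\begin{proof}
For $\spl_m$, and for $\so_m$ with $m\geq4$, the operator $h_\theta$ has eigenvalues in $\{0,\pm1\}$ on the defining module. For $\so_3$ the charges on $M_j$ are $0,\pm1$. In that case, by \eqref{eq:centralizer}, the vectors of $\g^f$ of charge greater than one are spanned by the $f_j^r\otimes e_\theta^2$ with $r$ odd. These have charge $2$ and weight $1+r$.
\end{proof}

This proves Main Theorem \ref{C}. Together with Lemma \ref{lem:tame}\,(i), it also shows the following:
\begin{align}\label{eq:necessary}
\text{if $\W_k(\g,f)$ is lisse, then every simple ideal of $\g^\natural$ has level in $\N_0$.}
\end{align}

\section{Associated varieties of simple $\W$-algebras}

We first use the Miura map to restrict the eigenvalues of the points of the associated variety, and then prove the two classification theorems.

\subsection{A free field obstruction}

\begin{proposition}\label{prop:obstruction}
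Let $y\in X_{\W_k(\g,f)}$ be of the form described in Proposition \ref{prop:Y}. Let $j$ be a part which is symplectic or has multiplicity at least four, and suppose that a simple ideal $\fa$ of $\fa_j$ is integrable. If $x_0\neq0$ is a root of $\chi_j$ of multiplicity $w$, then $2w\ell\in\Z$. If moreover $\g_{1/2}=0$, then $w\ell\in\Z$.
\end{proposition}

\begin{proof}
\emph{Step 1: a lift of $y$.} Let $R_i=\{-\frac{i-1}2,-\frac{i-3}2,\dots,\frac{i-1}2\}$ be the set of eigenvalues of $\frac12h$ on $U_i$. For parts $i<i'$ of the same parity, the quotient $\chi_{i'}/\chi_i$ is an even polynomial. We can therefore choose numbers $s_r$ with $s_{-r}=-s_r$ such that
\begin{align*}
\chi_i(x)=\prod_{r\in R_i}(x-s_r)\qquad\text{for every part }i.
\end{align*}
Let $s$ act on $V_r$ by the scalar $s_r$. Then $s$ is a central element of $\g_0$, and $f+s=\bigoplus_iA_i\otimes1$, where $A_i\in\g(U_i)$ has characteristic polynomial $\chi_i$. By (S1) and Kostant's theorem, applied to each $\g(U_i)$, the element $f+s$ is $G_+$-conjugate to $y$.

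Since $s$ is central, there is an automorphism $\sigma$ of $\B$ which is trivial on $\F$ and sends $a\in\g_0$ to $a+\kappa_0(s,a)\vac$. It preserves charges. By (W3), the functional $\pi\sigma\mu$ on $\W$ evaluates the symbol at $f+s$, or equivalently at $y$. As $y\in X_{\W_k(\g,f)}$, we obtain
\begin{align}\label{eq:vanish}
\pi\sigma\mu(\I)=0.
\end{align}

\emph{Step 2: a test vector.} We choose a hyperbolic basis of $M_j$ adapted to $\fa$. There is a matrix unit $X\in\End M_j$, with transposed matrix unit $X'$, such that
\begin{align*}
f_\theta=X,\ \ e_\theta=X'\quad(j\text{ symplectic}),\qquad f_\theta=X-X^*,\ \ e_\theta=X'-X'^*\quad(j\text{ orthogonal}).
\end{align*}
In the orthogonal case, $X$ and $X^*$ involve disjoint pairs of basis vectors. Let $P$ be a polynomial with $P(x_0)=1$ which vanishes at all other roots of $\chi_j$, and put
\begin{align*}
z=P(A_j)\otimes X-P(-A_j)\otimes X^*\in\g.
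\end{align*}
This element has charge $-1$ and commutes with $f+s$. So the linear form $\kappa_0(z,\cdot)$ vanishes on $[\g_{>0},f+s]$. By (S1), its restriction to $\g_{\geq-1/2}$ is the differential at $f+s$ of the symbol of some $u\in\W$. Since $\g^\natural$ fixes $f+s$, we may take $u$ of charge $-1$. We do not require $u$ to be homogeneous in weight.

Let $S=\{r\in R_j;\ s_r=x_0\}$. This set has $w$ elements and is disjoint from $-S$. For $r\neq0$, restriction to $V_r$ identifies $\g_0\cap(\End V_r\oplus\End V_{-r})$ with $\mathfrak{gl}(V_r)$. For $r\in S$, let $X_r,X'_r\in\mathfrak{gl}(V_r)$ be the matrix units given by $X,X'$ on the copy of $M_j$ in $V_r$. Since $A_j$ is triangular with diagonal entries $s_r$, the component of $z$ in $\g_0$ is
\begin{align*}
z_0=\sum_{r\in S}X_r.
\end{align*}

The charges on $\g_0$ are at least $-1$. The space $\g_{1/2}$ lies in the sum of those $\g_{ii'}$ with $i\not\equiv i'\pmod 2$, so its charges lie in $\{0,\pm\frac12\}$. Hence a non-zero homogeneous vector of $\B$ of charge $-1$ has weight at least one. We have $\B_1=\g_0\oplus\F_1$, and the component of $\sigma\mu(u)$ in $\g_0$ is the differential of its symbol along $\g_0$. Therefore
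\begin{align*}
\sigma\mu(u)=z_0+b+(\text{terms of weight}>1)\qquad\text{and}\qquad\sigma\mu(e_\theta)=e_\theta+b',
\end{align*}
where $b,b'\in\F_1$ have charges $-1$ and $1$, respectively.

\emph{Step 3: a generating function.} As $\fa$ is integrable, we have $u_{(1)}^n\se^n\vac\in\I$ for large $n$. The mode $v_{(1)}$ of a vector $v$ of weight $\Delta$ changes the weight by $\Delta-2$. So the terms of weight greater than one in $\sigma\mu(u)$ do not contribute to $\pi\sigma\mu(u_{(1)}^n\se^n\vac)$. By \eqref{eq:vanish}, the series
\begin{align*}
Z(t)=\sum_{n\geq0}\frac{t^n}{n!^2}\,\pi\big((z_0+b)_{(1)}^n\,(e_\theta+b')_{(-1)}^n\vac\big)
=\pi\big(\exp(t(z_0+b)_{(1)})\exp((e_\theta+b')_{(-1)})\vac\big)
\end{align*}
is a polynomial. It factors as $Z_0(t)Z_\F(t)$ according to the two tensor factors of $\B$.

Let us compute $Z_0$. We have $e_\theta=\sum_{r\in S}X'_r+e''$, where $e''$ commutes with all $X_r$, $X_r'$ and is orthogonal to them with respect to $\tau$. Since $\pi e''_{(-1)}=0$, the term $e''$ can be dropped. On $\mathfrak{sl}(V_r)$ we have $\tau=(\ell-\dim V_r)\kappa_{V_r}$. So the pairs $(X'_r,X_r)$ with $r\in S$ generate commuting affine $\mathfrak{sl}_2$-algebras of levels $\ell-\dim V_r$. By \eqref{eq:sl2}, an affine $\mathfrak{sl}_2$-algebra of level $c$ contributes $\sum_n\binom cnt^n$. Thus
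\begin{align*}
Z_0(t)=(1+t)^{w\ell-D},\qquad D=\sum_{r\in S}\dim V_r.
\end{align*}

To compute $Z_\F$, let $\varphi_1,\dots,\varphi_m$ be a basis of the generators of $\F$ of charge $\frac12$, and let $x_i=(\varphi_i)_{(-1)}$. These generators commute with each other and pair only with the generators of charge $-\frac12$. The vector $b'$ is quadratic in the former and $b$ is quadratic in the latter. On $\C[x_1,\dots,x_m]\vac$ we therefore have $b'_{(-1)}=\frac12\sum B'_{il}x_ix_l$ and $b_{(1)}=\frac12\sum B_{il}\partial_{x_i}\partial_{x_l}$ for symmetric matrices $B,B'$. The Gaussian formula gives $Z_\F(t)=\det(1-tBB')^{-1/2}$.

We conclude that $(1+t)^{2w\ell-2D}=Z(t)^2\det(1-tBB')$ is a polynomial, so $2w\ell\in\Z$. If $\g_{1/2}=0$, then $Z=Z_0$ and $w\ell\in\Z$.
\end{proof}

\subsection{Partitions of step $q$}

\begin{theorem}\label{thm:step}
Let $\lambda$ have step $q$ and let $\ell=p/q$ with $p\in\Z$ coprime to $q$. The following are equivalent:
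\begin{enumerate}
\item[a)] $\W_k(\g,f)$ is lisse;
\item[b)] every simple ideal of $\g^\natural$ has level in $\N_0$;
\item[c)] $p\geq c_q-2\varepsilon\delta_q$, and $c_{iq}\equiv ip\pmod2$ for every symplectic part $iq$.
\end{enumerate}
\end{theorem}

\begin{proof}
The numbers $n_{iq}=ip-c_{iq}+2\varepsilon\delta_{iq}$ are integers. By Lemma \ref{lem:levels}, condition (b) says that they are non-negative for $1\leq i\leq d$, and even when $iq$ is symplectic. To see that (b) and (c) are equivalent, we have to show that $n_q\geq0$ implies $n_{iq}\geq0$ for $i\geq2$. If $q$ is even or $\g=\spl_N$, this follows from $c_{iq}\leq ic_q$. If $q$ is odd and $\g=\so_N$, then $2c_q-c_{2q}\geq qm_q\geq4$. So $p\geq c_q-2\geq c_{2q}/2\geq c_{iq}/i$, as required.

By \eqref{eq:necessary}, (a) implies (b). Let us assume (b). By Theorem \ref{thm:integrable} and Lemma \ref{lem:charges}, all simple ideals of the semisimple Lie algebra $\g^\natural$ are integrable. Let $y\in X_{\W_k(\g,f)}$. By Lemma \ref{lem:inY} we have $y\in Y_f$, and the assumptions of Proposition \ref{prop:Y} hold by the definition of step $q$. We put $\chi_0=1$ and prove by induction that $\chi_{iq}=x^{iq}$ for $i\leq d$.

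By the induction hypothesis, $\chi_{iq}=x^{(i-1)q}\psi$, where $\psi$ is an even or odd polynomial of degree $q$. Suppose that $\psi$ has a root $x_0\neq0$ of multiplicity $w$. Then $-x_0$ has the same multiplicity, so $2w\leq q$. Proposition \ref{prop:obstruction} gives $q\mid2w$. Hence $2w=q$. In particular, $q$ is even, $p$ is odd and $\psi(0)\neq0$.

If $\g=\spl_N$, then the parts of multiplicity one are even, and so all parts are even. Thus $\g_{1/2}=0$, and Proposition \ref{prop:obstruction} gives $w\ell=p/2\in\Z$. This is a contradiction.

If $\g=\so_N$, then the parts $q,\dots,dq$ are symplectic. By (c) we have $c_{iq}\equiv i$ and $c_{(i-1)q}\equiv i-1$ modulo $2$. For even $j$, the number $c_j$ has the parity of the number of odd parts smaller than $j$. So there is an odd part $a$ with $(i-1)q<a<iq$. The quotient $\chi_a/x^{(i-1)q}$ is an odd polynomial which divides $\psi$, and this contradicts $\psi(0)\neq0$.

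Therefore $\chi_{dq}=x^{dq}$. Every $\chi_j$ with $j<dq$ divides $\chi_{dq}$. If $dq+1$ is a part, then $\chi_{dq+1}/\chi_{dq}$ is odd and monic of degree one. Hence $\chi_j=x^j$ for all parts $j$, and $y=f$.
\end{proof}

\subsection{Rigid orbits}

A rigid partition may have orthogonal parts of multiplicity three, to which Theorem \ref{thm:integrable} need not apply. We deduce their integrability from that of the neighbouring symplectic part.

\begin{lemma}\label{lem:so3}
Let $f$ be rigid. If every simple ideal of $\g^\natural$ has level in $\N_0$, then all of them are integrable.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:integrable} and Lemma \ref{lem:charges}, it remains to treat $\fa=\fa_j$ for an orthogonal part $j$ with $m_j=3$. Its level is $k^\natural=2n_j$. The extremal vectors of weight $k^\natural+1$ are spanned by the monomials $\se^i(J^g_{(-1)})^n\vac$ with $i+2n=k^\natural+1$, where $n=0$ if $j=1$. If $j=1$ or $k^\natural$ is even, then $i\geq1$, and Lemma \ref{lem:tame}\,(ii) applies.

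Let $j\geq2$ and $k^\natural+1=2n$. It suffices to show that
\begin{align}\label{eq:goal}
(J^g_{(-1)})^n\vac\in\se\W+\I.
\end{align}
Since $n_j\notin\Z$, we have $\ell\notin\Z$. For $\spl_N$ this is excluded by $n_1\in2\N_0$. So $\g=\so_N$, the part $j$ is odd, and $j-1$ is a symplectic part. From $n_{j-1}\geq0$ we get $\ell\geq c_{j-1}/(j-1)\geq c_{j+1}/(j+1)$. Using \eqref{eq:concave} with $m_j=3$, we find
\begin{align*}
2n-n_{j-1}=2n_j+1-n_{j-1}=(j+1)\ell-c_{j+1}+2\geq2.
\end{align*}
Let $e'$ be the highest root vector of $\fa_{j-1}$. This ideal is integrable of level $n_{j-1}/2\leq n-1$, and hence $(e'_{(-1)})^n\vac\in\I$.

Let $v_1,v_0,v_{-1}$ be a basis of $M_j$ with charges $1,0,-1$. Let $w_+,w_-$ be a hyperbolic pair in $M_{j-1}$ such that $e'$ is the matrix unit $w_-\mapsto w_+$. Let $\iota\colon U_{j-1}\to U_j$ be a homogeneous $\C[f]$-linear embedding, and put
\begin{align*}
A=\iota\otimes(w_+\mapsto v_1),\qquad a=A-A^*\in\g^f.
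\end{align*}
The element $a$ has weight $\frac32$ and charge $1$. Up to a non-zero factor, $A^*$ equals $\iota^*\otimes(v_{-1}\mapsto w_-)$. Hence $a^2=0$ on $V$, and $[a,[a,e']]=2Ae'A^*$ is a non-zero multiple of $g$.

Let us consider the derivation $\partial_a=\{a,\cdot\}$ of $\C[\Sl]$. It raises the weight by $\frac12$ and the charge by $1$. The element $\partial_a^3e'$ has weight $\frac52$ and charge $3$, so it is zero. The element $\partial_a^2e'$ is extremal of weight two. By (S3), it equals $\alpha g+\beta e_\theta^2$ with $\alpha\neq0$. The vector
\begin{align*}
v=(J^a_{(0)})^{2n}(e'_{(-1)})^n\vac\in\I
\end{align*}
is extremal of weight $2n$, and its symbol is
\begin{align*}
\partial_a^{2n}(e'^{\,n})=\frac{(2n)!}{2^n}\,(\alpha g+\beta e_\theta^2)^n.
\end{align*}
The extremal monomials have linearly independent symbols. So $v$ is congruent modulo $\se\W$ to a non-zero multiple of $(J^g_{(-1)})^n\vac$, which proves \eqref{eq:goal}.
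\end{proof}

\begin{theorem}\label{thm:rigid}
Let $f\neq0$ be rigid. Then $\W_k(\g,f)$ is lisse if and only if every simple ideal of $\g^\natural$ has level in $\N_0$. This happens exactly in the three cases listed in Main Theorem \ref{B}.
\end{theorem}

\begin{proof}
The condition is necessary by \eqref{eq:necessary}. It is sufficient by Lemmas \ref{lem:so3}, \ref{lem:inY} and \ref{lem:rigidY}. It remains to make it explicit by means of Lemma \ref{lem:levels}. Let us recall that $\rk f=N-c_1$.

Let $\g=\spl_N$. The condition for the part $1$ is $n_1=2k+\rk f\in2\N_0$. It implies $\ell\in\Z$ and $\ell\geq c_1+2$, so that $n_j\in\N_0$ for all $j$. For odd $j$ we have
\begin{align*}
n_j\equiv c_j-c_1\equiv\sum_{i<j,\ i\text{ even}}m_i\pmod2.
\end{align*}
These numbers are even for all odd $j\leq\lambda_1$ if and only if $m_i$ is even for all even $i<\lambda_1$. This is case (i).

Let $\g=\so_N$. Since $c_2=2c_1-m_1$, the condition $n_2\in2\N_0$ for the part $2$ means that $\ell\in c_1-\frac12m_1+\N_0$. It implies $n_j\geq0$ for all $j\geq2$. For even $j=2i$ we then have
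\begin{align*}
n_{2i}\equiv i\,m_1-\sum_{a<2i,\ a\text{ odd}}m_a\pmod2.
\end{align*}
So the conditions for all symplectic parts hold if and only if $m_a\equiv m_1\pmod2$ for all odd $a<\lambda_1$.

If $m_1$ is even, then $m_1\geq4$ and $\ell\in\Z$. The only remaining condition is $n_1=k+\rk f\geq0$, and it implies $n_2\geq0$. This is case (ii). If $m_1$ is odd, then $n_j\in\frac12+\Z$ for all odd $j$. The conditions for the orthogonal parts then force $m_j\in\{1,3\}$ for all odd $j\leq\lambda_1$. In that case they all hold, because $n_1\geq2-\frac12m_1>0$. This is case (iii).
\end{proof}

\section{Families of lisse $\W$-algebras}

Here we list explicit families given by Theorem \ref{thm:step} and apply the method to some exceptional orbits.

\subsection{Lie algebras $\so_N$ and $\spl_N$}\label{sec:families}

Let $q,d\in\N$, let $a_1,\dots,a_d\geq4$ be even integers, and put
\begin{align*}
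\lambda^\circ=((dq)^{a_d},\dots,(2q)^{a_2},q^{a_1}),\qquad s=a_1+\dots+a_d.
\end{align*}
By Theorem \ref{thm:step}, the $\W$-algebras in Table \ref{tab:classical} are lisse. In each row $p$ is coprime to $q$, and $N$ is the size of the partition.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\g$ & $q$ & Jordan type & $k+h^\vee$ & condition on $p$\\
\hline
$\so_N$ & odd & $\lambda^\circ$ & $p/q$ & $p\geq qs-2$\\
$\so_N$ & even & $\lambda^\circ\cup(1,q+1,\dots,(d-1)q+1)$ & $p/q$ & $p\geq q(s+d-1)+1$\\
$\spl_N$ & odd & $\lambda^\circ$ & $p/2q$ & $p\geq qs+2$, $p$ even\\
$\spl_N$ & even & $\lambda^\circ$ & $p/2q$ & $p\geq qs$\\
\hline
\end{tabular}
\caption{Lisse $\W$-algebras for partitions of step $q$}
\label{tab:classical}
\end{table}

For large $p$ the level $k$ is admissible. By the description of the associated variety of $L_k(\g)$ in \cite{Ara15}, the second largest Jordan block of each of its points has size at most $q$. For a partition of step $q$ with $d\geq2$, the element $f$ has two blocks of size at least $2q$. So $f$ does not lie in this variety, and $H^0_{DS,f}(L_k(\g))=0$ by \cite{Ara15}. Hence, for fixed $f$, all but finitely many of these lisse algebras lie outside the reach of the reduction of $L_k(\g)$.

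\begin{remark}
For a partition of step $q$, statement \eqref{eq:necessary} shows that $q\ell\in\Z$ at every lisse level. Theorem \ref{thm:step} leaves undecided only the levels at which the denominator of $\ell$ is a proper divisor of $q$.
\end{remark}

\subsection{Exceptional Lie algebras}\label{sec:exceptional}

\begin{theorem}\label{thm:exceptional}
Let $\g$ be any simple Lie algebra. Suppose that $\g^f=[\g^f,\g^f]$ and that the highest root vector of each simple ideal of $\g^\natural$ is a minimal nilpotent element of $\g$. Then $\W_k(\g,f)$ is lisse if and only if every simple ideal of $\g^\natural$ has level in $\N_0$.
\end{theorem}

\begin{proof}
For each simple ideal, the charges on $\g$ are at most one. So the condition is necessary by Lemma \ref{lem:tame}\,(i), and by Theorem \ref{thm:integrable} it implies that all simple ideals are integrable. The reductive Lie algebra $\g^\natural$ is a quotient of $\g^f$, so it is semisimple. The Lie algebra $\g^f/\mathfrak i$ is perfect and nilpotent, so it is zero. Lemma \ref{lem:nakayama} gives $Y_f=\{f\}$, and we conclude by Lemma \ref{lem:inY}.
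\end{proof}

In the exceptional types, $\g^f$ is perfect for all rigid orbits except $\tilde A_1$ in $G_2$, $\tilde A_2+A_1$ in $F_4$, $(A_3+A_1)'$ in $E_7$, and $A_3+A_1$, $A_5+A_1$, $D_5(a_1)+A_2$ in $E_8$, see \cite{dG,PT}. Table \ref{tab:exceptional} gives five non-minimal rigid orbits to which Theorem \ref{thm:exceptional} applies. In each of them, $f$ and $\g^\natural$ lie in the subalgebra of maximal rank shown in the third column, and the long roots of $\g^\natural$ are long roots of $\g$. By (W2), a simple ideal has level $k+h^\vee-\frac12\operatorname{ind}$, where $\operatorname{ind}$ is the Dynkin index of $\g^f$ as a module over that ideal. It is computed by restricting $\g$ to the subalgebra. For example, for $2A_1$ in $E_8$ we have $\g^f=\mathbf{78}\oplus\mathbf{64}\oplus\mathbf{13}\oplus\mathbf1$ over $\so_{13}$, and the index is $22+16+2=40$.

\begin{table}[ht]
\centering
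\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\g$ & orbit & subalgebra & $\g^\natural$ & $\operatorname{ind}$ & lisse levels\\
\hline
$F_4$ & $\tilde A_1$ & $B_4$ & $\mathfrak{sl}_4$ & $12$ & $-3+\N_0$\\
$E_7$ & $2A_1$ & $D_6+A_1$ & $\so_9\oplus\mathfrak{sl}_2$ & $24,\ 20$ & $-6+\N_0$\\
$E_8$ & $2A_1$ & $D_8$ & $\so_{13}$ & $40$ & $-10+\N_0$\\
$E_8$ & $A_2+A_1$ & $A_2+E_6$ & $\mathfrak{sl}_6$ & $30$ & $-15+\N_0$\\
$E_8$ & $D_4(a_1)+A_1$ & $D_4+D_4$ & $\mathfrak{sl}_2^{\oplus3}$ & $20,\ 20,\ 20$ & $-20+\N_0$\\
\hline
\end{tabular}
\caption{Lisse levels for some rigid orbits of exceptional type}
\label{tab:exceptional}
\end{table}

At a few negative levels, these statements also follow from known associated varieties of $L_k(\g)$; see \cite{SYZ} and the references given there. For $k\in\N_0$ the reduction of $L_k(\g)$ vanishes.

\end{document}
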